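\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\br}{\bar\rho}
\newcommand{\bS}{\bar S}
\newcommand{\bN}{\bar N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Stability of chemotactic pulses]{Asymptotic stability of traveling pulses\\ in the stiff model of bacterial chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the traveling pulses of the model of Saragosti et al., in which bacteria respond to the signs of the gradients of a secreted signal and of a consumed nutrient. Nonlinear stability of these pulses was posed as an open problem by Calvez and Hoffmann. For all positive values of the parameters, we prove asymptotic stability among solutions with increasing nutrient, and we give a one-sided condition on the data which keeps the nutrient increasing. General perturbations, however small, can reverse the nutrient gradient behind the pulse. For such perturbations we prove asymptotic stability, with the rate $e^{-c\sqrt t}$, in an explicit open set of parameters. The proofs reduce the motion of the pulse to a scalar Volterra equation and confine the reversals to a wake that recedes from the pulse.
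\end{abstract}

\maketitle

\section{Introduction}

Chemotactic bacteria placed in a channel gather into a band that travels at constant speed \cite{Adler}. The classical model of Keller and Segel \cite{KS} produces such bands by means of a singular sensitivity, and several instabilities of its waves are known \cite{DHM,Meyries}. Saragosti et al.\ \cite{Sar} derived a model with bounded fluxes from the run-and-tumble process and found good agreement with experiments on {\em E.~coli}.

{\em Our aim is to prove nonlinear stability of the pulses in the latter model.} For a stiff response, the model reads
\begin{equation}\label{model}
\left\{\begin{array}{l}
\rho_t = D\rho_{xx}-\big(\rho\,[\chi_S\sign S_x+\chi_N\sign N_x]\big)_x,\\
S_t = D_S S_{xx}-\alpha S+\rho,\\
N_t = D_N N_{xx}-\gamma\rho N,
\end{array}\right. \qquad t>0,\quad x\in\R,
\end{equation}
where $\rho$ is the cell density, $S$ is the signal, $N$ is the nutrient, and all seven parameters are positive. The pulses and their speed were computed in \cite{Sar}. Pulses were later constructed for two species \cite{Emako} and for the underlying kinetic equation \cite{Calvez}.

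The closest stability result is due to Calvez and Hoffmann \cite{CH}. They removed the nutrient, replaced the equation for $S$ by an elliptic one, and proved local exponential stability of the resulting stationary cluster by energy estimates. They listed nonlinear stability of the traveling pulses of \eqref{model} as one of two main open directions. We know of no earlier stability result for these pulses, even at the linear level.

The equation for $\rho$ is linear away from the interfaces where the signs jump. This structure is used in \cite{CH}. It is also used by Le, Pelinovsky, and Poullet \cite{LPP} for the modular Burgers equation, where linear diffusion problems are coupled to a scalar integral equation for the interface and time decay comes from exponential weights (see also \cite{Sattinger}). We use a reduction of this kind for the interface at the maximum of $S$.

{\em Two new ingredients are needed for \eqref{model}.} The first is an algebraic identity which writes the characteristic function of the interface equation as a sum of terms in a common half-plane. It excludes unstable modes for all parameters. The second concerns the nutrient. Its gradient is exponentially small behind the pulse, so that small perturbations create new interfaces there, of unknown number and position. We do not track them. Instead, we find a combination of $\rho$ and $N_x/N$ which solves a heat equation and shows that these interfaces cannot advance toward the pulse.

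Section \ref{s-main} states the results. Section \ref{s-prel} treats the linear problems. Stability under monotone and general perturbations is proved in Sections \ref{s-mono} and \ref{s-gen}, respectively. Section \ref{s-concl} describes what remains open.

\section{Main results}\label{s-main}

We write $L^2_k$ and $H^1_k$ for the spaces of functions $\varphi$ with $e^{k|\cdot|}\varphi$ in $L^2(\R)$ and $H^1(\R)$, and $C^{1/4}$ for the bounded H\"older continuous functions of exponent $\frac14$. Translates are denoted by $\varphi^y=\varphi(\cdot-y)$. A {\em weight} is a positive function $\omega$ with $|\omega'|\le C\omega$. Positive constants $c$ and $C$ depend only on the parameters and on the pulse, unless a subscript indicates otherwise.

Let $\rho_0\in L^1\cap L^\infty$ and $S_0,N_0\in W^{1,\infty}$ be nonnegative. A {\em solution} of \eqref{model} is a triple that is bounded in these spaces on bounded time intervals and satisfies the Duhamel form of \eqref{model}, with the signs replaced by measurable functions $s_S,s_N$ such that
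$$
|s_S|\le1,\qquad |s_N|\le 1,\qquad s_SS_x=|S_x|,\qquad s_NN_x=|N_x|\quad\text{a.e.}
$$
Global solutions exist. Indeed, if the sign is replaced by $\tanh(j\,\cdot)$, the drift is bounded independently of $j$. Hence $\rho$, $S_x$, $N_x$ are locally bounded and equicontinuous for $t>0$, and a subsequence converges to a solution as $j\to\infty$. We do not claim uniqueness. Our results hold for {\em every} solution.

{\em The traveling pulse} of \cite{Sar} has the speed $\sigma\in(0,\chi_N)$ determined by
\begin{equation}\label{speed}
\chi_N-\sigma=\chi_S\theta,\qquad \theta:=\frac{\sigma}{\sqrt{\sigma^2+4\alpha D_S}}\in(0,1).
\end{equation}
Define
$$
a_\pm=\chi_S(1\mp\theta),\qquad \lambda_\pm=\frac{a_\pm}{D},\qquad
\nu_\pm=\nu_0(1\pm\theta),\qquad \nu_0=\frac{\sqrt{\sigma^2+4\alpha D_S}}{2D_S}.
$$
In the variable $z=x-\sigma t$, the profiles are
\begin{equation}\label{profile}
\br(z)=\rho_*e^{-\lambda_\pm|z|},\qquad \bS=K_S*\br,\qquad
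K_S(z)=\frac{e^{-\nu_\pm|z|}}{D_S(\nu_++\nu_-)},\qquad \pm z\geq0,
\end{equation}
together with the solution of the linear equation
\begin{equation}\label{Nbar}
\bN'(z)=\frac{\gamma}{D_N}\int_{-\infty}^z e^{-\sigma(z-\zeta)/D_N}\br(\zeta)\bN(\zeta)\,d\zeta,
\qquad \bN(-\infty)=N_-.
\end{equation}
Here $\rho_*>0$ and $N_->0$ are arbitrary. The function $\bN$ increases to a finite limit $N_+$, and $\br\le C\bN'$. The functions $\br$, $\bS$, $\bN'$ are weights. The relation $\lambda_+\nu_+=\lambda_-\nu_-$ gives $\bS'(0)=0$. The function $\bS''=K_S'*\br'$ is Lipschitz, and
\begin{equation}\label{c0}
c_0:=-\bS''(0)=\frac{\rho_*}{D_S(\nu_++\nu_-)}
\left[\frac{\nu_-\lambda_+}{\nu_-+\lambda_+}+\frac{\nu_+\lambda_-}{\nu_++\lambda_-}\right]>0 .
\end{equation}
As a convolution of log-concave functions, $\bS$ is log-concave. Therefore
\begin{equation}\label{Ssign}
-\sign(z)\,\bS'(z)\ge c\min\{1,|z|\}\,\bS(z).
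\end{equation}

From now on all unknowns are functions of $(t,z)$. We consider data such that
\begin{equation}\label{data}
\begin{gathered}
|\rho_0-\br|\le\varepsilon\br,\qquad \sum_{j=0}^2|(S_0-\bS)^{(j)}|\le\varepsilon\bS,\qquad 0\le N_0\le 2N_+,\\
\int_\R\rho_0=\int_\R\br,\qquad N_0(+\infty)=N_+.
\end{gathered}
\end{equation}
The two equalities only select $\rho_*$ and $N_-$.

The first theorem holds for all values of the parameters. It is proved in Section \ref{s-mono}.

\begin{theorem}\label{thm1}
There are positive constants $\varepsilon_0,\beta,\kappa,C_0,C$ such that the following holds for every solution whose data satisfy \eqref{data} with $0<\varepsilon\le\varepsilon_0$.

{\rm (a)} If $N_z>0$ a.e., then
\begin{equation}\label{t1-stab}
|\rho-\br|\le C\sqrt\varepsilon\,\br,\qquad
\|N(t)-\bN\|_{L^\infty}\le C\big(\varepsilon+\|N_0-\bN\|_{L^\infty}\big),\qquad t\ge0 .
\end{equation}
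Moreover, there is $y_\infty$ with $|y_\infty|\le C\varepsilon$ such that
\begin{equation}\label{t1-decay}
\|\rho(t)-\br^{y_\infty}\|_{L^1}+\|S(t)-\bS^{y_\infty}\|_{W^{1,\infty}}\le C\varepsilon e^{-\beta t},
\end{equation}
and $N(t)\to\bN^{y_\infty}$ uniformly on every half-line $(-R,\infty)$.

{\rm (b)} The hypothesis of {\rm (a)} is satisfied if
\begin{equation}\label{onesided}
(N_0/\bN)'\ge C_0\,\varepsilon\, e^{-\kappa|z|}.
\end{equation}
\end{theorem}

\begin{remark}
The nutrient need not be close to $\bN$ in Theorem \ref{thm1}. For instance, if $(N_0/\bN)'\ge\eta(1+z^2)^{-1}$ for some $\eta>0$, then \eqref{onesided} holds for all sufficiently small $\varepsilon$.
\end{remark}

\begin{remark}\label{rem-flip}
Monotonicity of $N_0$ alone is not preserved. Take $(\rho_0,S_0)=(\br,\bS)$ and $N_0=\bN+\varepsilon(N_+-\bN)$. If $N_z$ stayed positive, we would have $N\ge N(t,-\infty)=N_0(-\infty)>N_-$ at all times. This contradicts the convergence in part {\rm (a)}.
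\end{remark}

The second theorem imposes no sign condition on the perturbation. It is proved in Section \ref{s-gen}.

\begin{theorem}\label{thm2}
Assume that
\begin{equation}\label{H1}
D\nu_-<\chi_S-\chi_N-\sigma
\end{equation}
and that either $D_N<D$ or $\chi_N\le\chi_S/30$. For every $\eta>0$ there is $\varepsilon>0$ with the following property. If the data satisfy \eqref{data} and $|N_0'-\bN'|\le\varepsilon\bN'$, then every solution satisfies
\begin{equation}\label{t2-stab}
\|\rho(t)-\br\|_{L^1\cap L^\infty}+\|S(t)-\bS\|_{W^{1,\infty}}+\|N(t)-\bN\|_{W^{1,\infty}}\le\eta,\qquad t\ge0 .
\end{equation}
Moreover, there is $y_\infty$ with $|y_\infty|\le\eta$ such that, for every $R>0$,
\begin{equation}\label{t2-decay}
\|\rho(t)-\br^{y_\infty}\|_{L^1}+\|S(t)-\bS^{y_\infty}\|_{W^{1,\infty}}
+\|N(t)-\bN^{y_\infty}\|_{L^\infty(-R,\infty)}\le C_Re^{-\lambda_-\sqrt t/2}.
\end{equation}
\end{theorem}

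\begin{remark}
The right side of \eqref{H1} is the speed at which a lagging cell approaches the pulse when the nutrient gradient is reversed. If $\chi_N<\chi_S$, then $\sigma$ and $\nu_-$ are $O(\sqrt\alpha)$, so \eqref{H1} holds for small $\alpha$. It also holds whenever $2\chi_N+D\sqrt{\alpha/D_S}\le\chi_S$. Outside the range of Theorem \ref{thm2}, we do not prove stability for solutions whose nutrient gradient reverses.
\end{remark}

\section{Preliminary results}\label{s-prel}

Put $u=\chi_S+\chi_N=a_-+\sigma$ and $d=D_N-D$. We fix $k>0$ with
$$
4k<\min\{1,\lambda_+,\sigma/D_N\},\qquad 4k|d|<u .
$$
By \eqref{Nbar}, the function $\bar n:=\bN'/(\gamma\bN)$ satisfies $|\bar n|+|\bar n'|\le Ce^{-3k|z|}$.

Let $\Gamma(t,z)=(4\pi t)^{-1/2}e^{-z^2/(4t)}$. For a weight $\omega$, $1\le p\le q\le\infty$, and bounded $t$, Young's inequality gives
\begin{equation}\label{smooth}
\|\omega^{-1}\partial_z^j\Gamma(t)*\varphi\|_{L^q}\le Ct^{-\ell}\|\omega^{-1}\varphi\|_{L^p},
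\qquad \ell=\tfrac12\big(j+\tfrac1p-\tfrac1q\big).
\end{equation}
The constant depends on $\omega$ only through $\|\omega'/\omega\|_{L^\infty}$. Replacing $L^\infty$ by $C^{1/4}$ on the left costs a factor $t^{-1/8}$.

Let $b(t,z)$ be bounded and measurable. If $\ell<1$, Duhamel's formula and the singular Gronwall inequality \cite[Lemma 7.1.1]{Henry} extend \eqref{smooth} to the evolution operators of
$$
\varphi_t=D\varphi_{zz}+b\varphi_z\qquad\text{and}\qquad \varphi_t=D\varphi_{zz}+(b\varphi)_z .
$$
The derivative acts on the solution in the first case and on the datum in the second. Both equations obey the comparison principle, and the second conserves mass. Hence, for the second equation, data with $0\le\varphi_0\le 2\br$ give
\begin{equation}\label{crude}
0\le\varphi\le C\quad\text{for }t\ge0,\qquad \varphi\le C_T\br\quad\text{for }t\le T .
\end{equation}

The fundamental solutions for the two chemicals in the moving frame are
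$$
G_S(t,z)=e^{-\alpha t}\Gamma(D_St,z+\sigma t),\qquad G_N(t,z)=\Gamma(D_Nt,z+\sigma t).
$$
Their integrals over $t>0$ are $K_S$ and $K_N(z)=\sigma^{-1}\min\{1,e^{-\sigma z/D_N}\}$. The next lemma controls signs in the tails.

\begin{lemma}\label{l-kernel}
Let $(G,K)$ be $(G_S,K_S)$ or $(G_N,K_N)$.

{\rm (a)} We have $G(t)*K\le K$ and $\int_0^\infty|G_z|\,dt\le CK$.

{\rm (b)} Let $\omega$ be a weight, let $I$ be an interval, and let
$$
\varphi(t)=G(t)*\varphi_0+\int_0^tG_z(t-s)*\psi(s)\,ds .
$$
Assume that $\psi/\omega$ is bounded, that $\varphi_0/\omega$ is bounded below on $\R$, and that $\inf_I\varphi_0/\omega>0$. Then, for every $\eta>0$, we have $\varphi(t)>0$ on $\{z:[z-\eta,z+\eta]\subset I\}$ for all small $t>0$.
\end{lemma}

\begin{proof}
We have $G(t)*K=\int_t^\infty G\,ds\le K$. If $D'$ is the diffusivity, then $G_z=-\frac{z}{2D't}G-\frac{\sigma}{2D'}G$, and the first term does not change sign in $t$. Hence $\int_0^\infty|G_z|\,dt\le|K'|+\sigma K/D'$ for $z\ne0$. This proves (a). In (b), the integral term is $O(\sqrt t\,)\omega$ by \eqref{smooth}. On the stated set, the first term is at least $(\inf_I\varphi_0/\omega-o(1))\omega$ as $t\to0$, uniformly in $z$.
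\end{proof}

The drift of the pulse in the moving frame is $\bar V(z)=\mp a_\pm$ for $\pm z>0$. Let $X=H^1_k\times C^{1/4}$, and let $\cS(t)$ be the solution operator of the triangular system
\begin{equation}\label{tri}
m_t=Dm_{zz}-\bar Vm_z,\qquad v_t=D_Sv_{zz}+\sigma v_z-\alpha v+m_{zz}.
\end{equation}
Later, $m$ will be the primitive of $\rho-\br$, and $v$ will be $S_z-\bS'$. We write $\delta_y$ for the Dirac mass at $y$.

\begin{lemma}\label{l-semi}
For $t>0$ and $|y|\le2$, we have $\|\cS(t)\|_{X\to X}\le Ce^{-ct}$ and
$$
\|\cS(t)(\delta_y,0)\|_X\le Ct^{-3/4}e^{-ct},\qquad
\|\cS(t)(\delta_y-\delta_0,0)\|_X\le C|y|^{1/4}t^{-7/8}e^{-ct}.
$$
\end{lemma}

\begin{proof}
For $t\le1$, the $H^1_k$ norm of $\Gamma(t)*\delta_y$ is at most $Ct^{-3/4}$. That of $\Gamma(t)*(\delta_y-\delta_0)$ is at most $C\min\{t^{-3/4},|y|t^{-5/4}\}\le C|y|^{1/4}t^{-7/8}$. Duhamel's formula and Gronwall's inequality give the same bounds for $m$.

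For $\omega=e^{2k|z|}$, the function $D\omega'+\bar V\omega$ has derivative $-2k(a_\pm-2kD)\omega$ on $\pm z>0$, and it has the negative jump $4kD-2\chi_S$ at $0$. Hence
$$
\frac{d}{dt}\int m^2\omega\le\big\langle(D\omega'+\bar V\omega)',m^2\big\rangle\le-c\int m^2\omega .
$$
Together with smoothing over unit time, this proves the bounds for $m$. The bounds for $v$ follow from Duhamel's formula and
$$
\|\partial_zG_S(t)*m_z\|_{C^{1/4}}\le C(t^{-3/4}+t^{-7/8})e^{-\alpha t}\|m_z\|_{L^2}. \qedhere
$$
\end{proof}

A displacement $\xi$ of the interface acts on $m$, to leading order, as the source $-2\chi_S\rho_*\xi\delta_0$. We are thus led to the following linear problem for $Y=(m,v)$:
\begin{equation}\label{lin}
Y(t)=\cS(t)Y_0-2\chi_S\rho_*\int_0^t\cS(t-s)(\delta_0,0)\,\xi(s)\,ds,\qquad \xi(t)=\frac{v(t,0)}{c_0}.
\end{equation}
The translation mode $Y_*=(-\br,-\bS'')$ is a stationary solution, with $\xi=1$. Evaluating the second component at $z=0$ reduces \eqref{lin} to the Volterra equation
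\begin{equation}\label{volt}
\xi=\xi_0+h\star\xi,\qquad |\xi_0(t)|\le Ce^{-ct}\|Y_0\|_X,\qquad |h(t)|\le Ct^{-3/4}e^{-ct},
\end{equation}
where $\star$ is convolution in time. The next lemma locates the zeros of $1-\hat h$, where the hat denotes the Laplace transform.

\begin{lemma}\label{l-evans}
The only zero of $1-\hat h(p)$ in $\operatorname{Re}p\ge0$ is $p=0$, and it is simple.
\end{lemma}

\begin{proof}
With principal square roots, set $R_0=\sqrt{1+p/(D_S\nu_0^2)}$ and $R_\pm=\sqrt{1+4Dp/a_\pm^2}$. In this proof only, let
$$
\nu_\pm=\nu_0(R_0\pm\theta),\qquad \mu_\pm=\tfrac12\lambda_\pm(1+R_\pm),\qquad
A=\nu_-+\mu_+,\qquad B=\nu_++\mu_- .
$$
All these numbers have positive real parts. For the datum $(\delta_0,0)$ in \eqref{tri}, we have
$$
\hat m=\frac{e^{-\mu_\pm|z|}}{D(\mu_++\mu_-)}\quad(\pm z>0),\qquad \hat v=K_p'*\hat m_z,
$$
where $K_p$ is the kernel in \eqref{profile} with the present $\nu_\pm$. Hence $\hat v(p,0)=-H(p)/(DD_S)$, where
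$$
H=\frac{\nu_-\mu_+/A+\nu_+\mu_-/B}{(\nu_++\nu_-)(\mu_++\mu_-)}
=\frac1{AB}\left[\frac{\nu_+\nu_-}{\nu_++\nu_-}+\frac{\mu_+\mu_-}{\mu_++\mu_-}\right].
$$
By \eqref{c0}, $c_0=2\chi_S\rho_*H(0)/(DD_S)$, so that $\hat h=H/H(0)$.

Let $\theta_\pm=(1\pm\theta)/2$ and $\Lambda=2(\nu_0+\chi_S/D)$. At $p=0$ we have $A=\Lambda\theta_-$, $B=\Lambda\theta_+$, and $H=1/\Lambda$. Write $\tilde A=A-\Lambda\theta_-$ and $\tilde B=B-\Lambda\theta_+$. Since $\theta_++\theta_-=1$, we have the identities
$$
\frac{x_1x_2}{x_1+x_2}=\theta_-^2x_1+\theta_+^2x_2-\frac{(\theta_-x_1-\theta_+x_2)^2}{x_1+x_2}
$$
and
$$
AB-\Lambda(\theta_+^2A+\theta_-^2B)=\Lambda\theta_+\theta_-(\tilde A+\tilde B)+\tilde A\tilde B .
$$
Applying the first to $(x_1,x_2)=(\nu_+,\nu_-)$ and to $(x_1,x_2)=(\mu_-,\mu_+)$, we obtain
\begin{equation}\label{identity}
AB(1-\hat h)=\Lambda\theta_+\theta_-(\tilde A+\tilde B)+\tilde A\tilde B
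+\frac{\Lambda\theta^2\nu_0^2(R_0-1)^2}{\nu_++\nu_-}
+\frac{\Lambda\chi_S^2\theta_+^2\theta_-^2(R_+-R_-)^2}{D^2(\mu_++\mu_-)} .
\end{equation}

By conjugation, it suffices to consider $p\ne0$ with $\phi=\arg p\in[0,\pi/2]$. The three square roots, and the two denominators in \eqref{identity}, have arguments in $[0,\phi/2]$. The numbers $R_0^2-1$, $R_\pm^2-1$, and $R_+^2-R_-^2$ are positive multiples of $p$; for the last one we use $a_+<a_-$. Hence $R_0-1$, $R_\pm-1$, and $R_+-R_-$ have arguments in $[\phi/2,\phi]$, and so do $\tilde A$ and $\tilde B$.

The first term on the right of \eqref{identity} is therefore nonzero, with argument in $[\phi/2,\phi]$. The other three have arguments in $[\phi/2,2\phi]\subset[0,\pi]$. The sum has positive imaginary part if $\phi>0$, and it is positive if $\phi=0$. At $p=0$, the first term vanishes with a positive derivative, and the others are $O(p^2)$.
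\end{proof}

\begin{lemma}\label{l-lin}
There is $T_1>0$ such that for every $Y_0\in X$ there is a number $\xi_\infty$ for which the solution of \eqref{lin} satisfies
$$
|\xi_\infty|\le C\|Y_0\|_X,\qquad \|Y(T_1)-\xi_\infty Y_*\|_X\le\tfrac18\|Y_0\|_X .
$$
\end{lemma}

\begin{proof}
We use the Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS}: if $h_1\in L^1(\R_+)$ and $1+\hat h_1\neq0$ in $\operatorname{Re}p\ge0$, then $(1+\hat h_1)^{-1}=1+\hat h_2$ for some $h_2\in L^1(\R_+)$. By Lemma \ref{l-evans}, it applies to $h_1(t)=\int_t^\infty h\,ds-h(t)$, because $1+\hat h_1=(1+1/p)(1-\hat h)$. Thus the solution of \eqref{volt} is
$$
\xi(t)=\xi_1(t)+\int_0^t\xi_1\,ds,\qquad \xi_1=\xi_0+h_2\star\xi_0 .
$$
The function $|\xi_1|/\|Y_0\|_X$ is dominated by a fixed bounded integrable function that tends to zero. Hence $\xi$ is bounded and $\xi(t)\to\xi_\infty:=\int_0^\infty\xi_1\,ds$, uniformly for $\|Y_0\|_X\le1$. Subtracting from \eqref{lin} the same equation for $\xi_\infty Y_*$ and using Lemma \ref{l-semi}, we get $Y(t)\to\xi_\infty Y_*$ with the same uniformity.
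\end{proof}

\section{Asymptotic stability under monotone perturbations}\label{s-mono}

If $N_z>0$, the pair $(\rho,S)$ solves a closed system. We first prove decay for this system (Lemma \ref{l-core}), then control its tails (Lemma \ref{l-tails}), and finally treat the nutrient (Lemmas \ref{l-g} and \ref{l-mono}). For use in Section \ref{s-gen}, we allow a perturbation $Q(t,z)$ inside the sign:
\begin{equation}\label{red}
\left\{\begin{array}{ll}
r_t=Dr_{zz}-(V_0r)_z,& V_0=\chi_Ss_S+\chi_N-\sigma,\\
\Sigma_t=D_S\Sigma_{zz}+\sigma\Sigma_z-\alpha\Sigma+r,\quad & s_S(\Sigma_z+Q)=|\Sigma_z+Q|,\quad |s_S|\le1,
\end{array}\right.
\end{equation}
with the data $(\rho_0,S_0)$ of \eqref{data}. We work on a time interval $[0,T]$ on which
\begin{equation}\label{bootS}
s_S=-\sign z\quad\text{for }|z|\ge1 .
\end{equation}
No constant depends on $T$, and the interval $[0,\infty)$ is allowed in the next two lemmas.

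\begin{lemma}\label{l-core}
There are $\beta\in(0,\alpha)$ and $I_0>0$ with the following property. Let $E>0$ be a nonincreasing function such that $e^{\beta t}E(t)$ is nondecreasing and $I_E:=\int_0^\infty E\,dt\le I_0$. Assume \eqref{bootS}, $\varepsilon\le E(0)$, and $\|Q(t)\|_{L^\infty}\le E(t)$. Then there is a Lipschitz function $y=y(t)$ with $y(0)=0$ and $|y|\le 1$ such that
\begin{equation}\label{core}
|y'|+\|r-\br^y\|_{L^2_k}+\|(\Sigma-\bS^y)_z\|_{L^\infty}+\|s_S+\sign(\cdot-y)\|_{L^1}\le CE(t).
\end{equation}
\end{lemma}

\begin{proof}
{\em One time step.} Let $m=\int_{-\infty}^z(r-\br)$, $v=\Sigma_z-\bS'$, and $Y=(m,v)$. Then $Y$ solves \eqref{tri} with the additional source
$$
\Phi=(\bar V-V_0)r=-\chi_S(s_S+\sign z)\,r
$$
in the first equation. In this step we use only that $\Phi=0$ for $|z|\ge2$, that $0\le r\le C$ by \eqref{crude}, that $\|Y(0)\|_X\le\epsilon_0$, and that $\|Q\|_{L^\infty}\le E_0$. We assume that $\epsilon=\epsilon_0+E_0$ is small.

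By \eqref{Ssign}, $\Phi$ vanishes unless $|z|\le C\|v+Q\|_{L^\infty}$. Hence $\|\Phi\|_{L^1}\le C(\|Y\|_X+E_0)$. Lemma \ref{l-semi} and Gronwall's inequality give
\begin{equation}\label{step0}
\|Y(t)\|_X+\|s_S+\sign\|_{L^1}\le C\epsilon,\qquad t\le\min\{T,T_1\} .
\end{equation}
Put $\xi=v(t,0)/c_0$. An interval $I=[-C\epsilon,C\epsilon]$ contains $\xi$ and the support of $\Phi$. Since $\|v\|_{C^{1/4}}\le C\epsilon$, we have
$$
\Sigma_z+Q=c_0(\xi-z)+O(\epsilon^{5/4}+E_0)\quad\text{on }I .
$$
Thus $s_S=\sign(\xi-z)$ outside a set of measure $O(\epsilon^{5/4}+E_0)$. Also,
$$
\int_I|r-\rho_*|\,dz\le|I|^{1/2}\|m_z\|_{L^2}+C\epsilon^2\le C\epsilon^{3/2}.
$$
Therefore $\int\Phi\,dz=-2\chi_S\rho_*\xi+O(\epsilon^{5/4}+E_0)$. The last estimate of Lemma \ref{l-semi} lets us move this mass to the origin:
$$
\|\cS(\tau)(\Phi+2\chi_S\rho_*\xi\delta_0,0)\|_X\le C\tau^{-7/8}(\epsilon^{5/4}+E_0).
$$
By Gronwall's inequality, $Y$ differs from the solution of \eqref{lin} with the same datum by $O(\epsilon^{5/4}+E_0)$ for $t\le\min\{T,T_1\}$.

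Let $y_1=\xi_\infty$ be given by Lemma \ref{l-lin}, so that $|y_1|\le C\epsilon_0$. In the variables $(m,v)$, the pulse translated by $y_1$ equals $y_1Y_*+O(|y_1|^{3/2})$ in $X$. Translation by $y_1$ has norm at most $2$ on $X$. If $T\ge T_1$, let $\epsilon_1$ be the norm of $Y(T_1)$ computed after moving the origin to $y_1$. For small $\epsilon$ we obtain
$$
\epsilon_1\le2\Big(\tfrac18\epsilon_0+C\epsilon^{5/4}+CE_0\Big)\le\tfrac12\epsilon_0+C_1E_0 .
$$

{\em Iteration.} Choose $\beta\in(0,\alpha)$ with $e^{-\beta T_1}\ge\frac34$, and put $E_j=E(jT_1)$. Then $E_{j+1}\ge\frac34E_j$, $E_0\le\beta I_E$, and $\sum_j E_j\le CI_E$. Since the masses of $\rho_0$ and $\br$ agree, \eqref{data} gives $\epsilon_0\le C_2E_0$, where we may take $C_2\ge4C_1$. Repeating the step gives centers $y_j$, with $y_0=0$, and norms $\epsilon_j$ such that
$$
\epsilon_{j+1}\le\tfrac12C_2E_j+C_1E_j\le C_2E_{j+1},\qquad |y_{j+1}-y_j|\le CE_j .
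$$
For small $I_0$, the numbers $\epsilon_j+E_j$ stay small and $|y_j|\le CI_E\le1$. By \eqref{bootS}, the assumptions of the step then hold at every stage. Let $y(t)$ interpolate linearly between the values $y(jT_1)=y_j$. Now \eqref{core} follows from \eqref{step0}.
\end{proof}

\begin{lemma}\label{l-tails}
Under the assumptions of Lemma \ref{l-core},
$$
|r-\br|\le C\sqrt{I_E}\,\br,\qquad |\Sigma-\bS|+|\Sigma_z-\bS'|\le C\sqrt{I_E}\,\bS .
$$
\end{lemma}

\begin{proof}
The difference $\tilde r=r-\br$ solves $\tilde r_t=D\tilde r_{zz}-\big(V_0\tilde r+(V_0-\bar V)\br\big)_z$. By \eqref{core}, $\|\tilde r\|_{L^2}\le CI_E$ and $\|V_0-\bar V\|_{L^2}\le C\sqrt{I_E}$. Duhamel's formula on $[\max\{0,t-1\},t]$ and \eqref{smooth} give $\|\tilde r\|_{L^\infty}\le C\sqrt{I_E}$. On $|z|>1$, the functions $r$ and $\br$ solve the same linear equation, so the comparison principle gives the first bound. The second follows from Duhamel's formula, Lemma \ref{l-kernel}(a), and $\bS=K_S*\br$.
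\end{proof}

We turn to the nutrient. For any Lipschitz function $y(t)$, the ratio $g=N/\bN^y$ solves
\begin{equation}\label{geq}
g_t=D_Ng_{zz}+bg_z+Ug,\qquad b=\sigma+2\gamma D_N\bar n^y,\qquad U=\gamma\,(y'\bar n^y+\br^y-\rho).
\end{equation}
We have $0\le g\le C$, because $0\le N\le2N_+$.

\begin{lemma}\label{l-g}
The evolution operator $P(t,s)$ of $\varphi_t=D_N\varphi_{zz}+b\varphi_z$ is a contraction on $L^\infty$, and
$$
\|e^{kz}P(t,s)\varphi\|_{W^{1,\infty}}\le Ce^{-c(t-s)}
\min\big\{\|e^{kz}\varphi\|_{W^{1,\infty}},\ (t-s)^{-3/4}\|e^{kz}\varphi\|_{L^2}\big\}.
$$
\end{lemma}

\begin{proof}
Constants are solutions. Since $b\ge\sigma$, the function $e^{-kz-k(\sigma-D_Nk)t}$ is a supersolution. Combine the comparison principle with the short-time estimates \eqref{smooth}.
\end{proof}

\begin{lemma}\label{l-mono}
There are $\kappa\in(0,k]$ and $C_0>0$ with the following property. If $\varepsilon$ is small, \eqref{onesided} holds, and \eqref{bootS} and $s_N=1$ hold on $[0,T]$, then $N_z(T,z)\ge c\,\varepsilon e^{-\beta T/2}e^{-\kappa|z|}$.
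\end{lemma}

\begin{proof}
Apply Lemma \ref{l-core} with $(r,\Sigma)=(\rho,S)$, $Q=0$, and $E=\varepsilon e^{-\beta t}$. Use the constant shift $y=y(T)$ in \eqref{geq}. Then $|y|\le C\varepsilon$ and $\|Ug\|_{L^2_k}\le C\varepsilon e^{-\beta t}$ on $[0,T]$. The derivative $\psi=g_z$ solves
$$
\psi_t=\mathcal L\psi+(Ug)_z,\qquad \mathcal L\psi=(D_N\psi_z+b\psi)_z .
$$
Let $\omega=\operatorname{sech}(\kappa z)$ and $g_0=N_0/\bN\le1$. Since $|\bar n-\bar n^y|\le C\varepsilon e^{-k|z|}$, for large $C_0$ we have
$$
\psi(0)=\frac{\bN}{\bN^y}\big[g_0'+\gamma g_0(\bar n-\bar n^y)\big]\ge cC_0\varepsilon\omega .
$$

The bounded solution of $D_N\psi_*'+b\psi_*=1$ lies between $1/\sup b$ and $1/\sigma$, and
$$
|\mathcal L(\psi_*\omega)|=|(\omega+D_N\psi_*\omega')'|\le C\kappa\omega .
$$
Fix $\kappa$ so small that $e^{-\beta t/2}\psi_*\omega$ is a subsolution. Then
$$
\psi_0(t):=e^{t\mathcal L}\psi(0)\ge cC_0\varepsilon e^{-\beta t/2}\omega .
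$$
For $s<t$, put $\tau=\min\{1,t-s\}$. By \eqref{smooth},
$$
|e^{\tau\mathcal L}(Ug)_z(s)|\le C\varepsilon\tau^{-3/4}e^{-\beta s}\omega
\le CC_0^{-1}\tau^{-3/4}e^{-\beta s/2}\,\psi_0(s+\tau).
$$
Apply the positive operator $e^{(t-s-\tau)\mathcal L}$ and integrate in $s$. This gives $|\psi(t)-\psi_0(t)|\le CC_0^{-1}\psi_0(t)$. For large $C_0$, we conclude that $N_z\ge\bN^y\psi\ge\frac12N_-\psi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume either that $N_z>0$ a.e.\ or that \eqref{onesided} holds. Let $T\ge0$ be the largest time such that \eqref{bootS} and $N_z>0$ hold a.e.\ for $t<T$. Suppose that $T<\infty$.

Lemma \ref{l-tails} with $E=\varepsilon e^{-\beta t}$, together with \eqref{Ssign}, shows that at time $T$ we have $|S_z|\le C\bS$ on $\R$ and $-\sign(z)S_z\ge c\bS$ for $|z|\ge\frac12$. By Lemma \ref{l-kernel}(b) and \eqref{crude}, condition \eqref{bootS} persists beyond $T$. Under \eqref{onesided}, Lemma \ref{l-mono} and Lemma \ref{l-kernel}(b) with $I=\R$ show that $N_z>0$ persists as well. Hence $T=\infty$, which proves (b).

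Lemmas \ref{l-core} and \ref{l-tails} now hold for all times. They give the first bound in \eqref{t1-stab} and a limit $y_\infty$ with $|y(t)-y_\infty|\le C\varepsilon e^{-\beta t}$. Thus $\|\rho-\br^{y_\infty}\|_{L^2_k}\le C\varepsilon e^{-\beta t}$, and Duhamel's formula for $S$ gives \eqref{t1-decay}.

Finally, take $y=y_\infty$ in \eqref{geq}. Duhamel's formula gives $\|g(t)-1\|_{L^\infty}\le\|g(0)-1\|_{L^\infty}+C\varepsilon$, which implies the second bound in \eqref{t1-stab}. For every $\eta>0$ we have $|g(0)-1|\le\eta+C_\eta e^{-kz}$. Lemma \ref{l-g} then yields $|g(t)-1|\le\eta+C_\eta e^{-ct}e^{-kz}$, which proves the convergence of $N$.
\end{proof}

\section{Asymptotic stability under general perturbations}\label{s-gen}

We now assume the hypotheses of Theorem \ref{thm2}. Write $\lambda=\lambda_-$ and $a_0=\chi_S-\chi_N-\sigma$. By \eqref{H1}, we can fix $\lambda_1\in(\nu_-,a_0/D)$. We take $k\le\lambda-\lambda_1$ and define the weight
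$$
\varrho(z)=\min\{e^{\lambda_1z},e^{-\lambda_+z}\}.
$$

We will show that the nutrient gradient can reverse only in the region $z<-L(t)$, where
$$
L(t)=\sqrt{L_0^2+t}
$$
and $L_0$ is large. Put $F(t)=\br(-L(t))$. For $0\le\tau\le t$ we have
\begin{equation}\label{slow}
L(t)-L(t-\tau)\le\tau/L(t),\qquad F(t-\tau)\le e^{\lambda\tau/L(t)}F(t).
\end{equation}
We take $\varepsilon\le F(0)^2$. In the four lemmas below, we assume on $[0,T]$ that \eqref{bootS} holds and that
\begin{equation}\label{bootN}
s_N=1\quad\text{for }z\ge-L(t).
\end{equation}
Constants are independent of $L_0$ and $T$. The symbol $o(1)$ denotes a quantity that tends to zero as $L_0\to\infty$, uniformly in all other variables.

Let $r$ solve the first equation of \eqref{red} with the actual function $s_S$ and with $r(0)=\rho_0$. Set
$$
f=\chi_N(1-s_N)\rho\ge0,\qquad \rho_1=\rho-r,\qquad m_1=\int_{-\infty}^z\rho_1 .
$$
The function $f$ is supported in $z\le-L(t)$, and
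\begin{equation}\label{m1}
\partial_tm_1=D\partial_z^2m_1-V_0\partial_zm_1+f,\qquad m_1(0)=0 .
\end{equation}
The first lemma bounds the effect of the reversals on the density.

\begin{lemma}\label{l-wake}
We have
$$
|\rho_1|\le CF(t)\min\{e^{\lambda_1(z+L)},\,1,\,e^{-\lambda_+z/2}\},\qquad |\rho_1|\le o(1)\varrho .
$$
\end{lemma}

\begin{proof}
By \eqref{crude} and comparison on $|z|>1$, we have $r\le C\br$. With $V=\chi_Ss_S+\chi_Ns_N-\sigma$, equation \eqref{m1} becomes
\begin{equation}\label{m1V}
(\partial_t-D\partial_z^2+V\partial_z)m_1=\chi_N(1-s_N)r .
\end{equation}
The right side lies between $0$ and $CFe^{\lambda(z+L)}\mathbf 1_{z\le-L}$. In particular, $m_1\ge0$.

For $z<-1$ we have $V\ge a_0>D\lambda_1$. Hence $M_1=C_1Fe^{\lambda_1(z+L)}$ is a supersolution of \eqref{m1V} there, if $C_1$ and $L_0$ are large.

Define $\Psi\ge0$ by $\Psi(0)=0$ and $\Psi'(z)=A\sinh(Bz)$ on $[-1,1]$, with $\Psi'$ extended continuously by constants. If $DB\ge\sup|V|+1$ and $A$ is large, then $D\Psi''-V\Psi'\ge1$ a.e.\ on $\R$. For $M_2=C_2Fe^{-\lambda\Psi/L}$ we get
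$$
(\partial_t-D\partial_z^2+V\partial_z)M_2\ge\Big(-\frac{\lambda}{2L}+\frac\lambda L-\frac{C}{L^2}\Big)M_2\ge0 .
$$
Thus $M_2$ is a supersolution for $z>-L$. Since $\Psi(-L)\le CL$, we can fix $C_2$ so that $M_2>M_1$ at $z=-L$. For large $L_0$, we have $M_2<M_1$ at $z=-1$. The function equal to $M_1$ for $z\le-L$, to $\min\{M_1,M_2\}$ on $[-L,-1]$, and to $M_2$ for $z\ge-1$ is therefore a supersolution on $\R$. Hence $m_1\le CF\min\{e^{\lambda_1(z+L)},1\}$.

On $z>1$, where $V=-a_+$, comparison also gives $m_1\le CF(t)e^{-\lambda_+z/2}$ and $m_1\le CF(0)e^{-\lambda_+z}$. The weighted estimate \eqref{smooth}, applied to \eqref{m1V} on $[\max\{0,t-1\},t]$, transfers all three bounds to $|\rho_1|=|\partial_zm_1|$. Since $Fe^{\lambda_1L}=o(1)$, the lemma follows.
\end{proof}

The next lemma controls the solution away from the edge of the wake.

\begin{lemma}\label{l-front}
We have
\begin{equation}\label{small}
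|\rho-\br|\le o(1)\varrho,\qquad |S-\bS|+|S_z-\bS'|\le o(1)\bS,\qquad \|N-\bN\|_{W^{1,\infty}}=o(1),
\end{equation}
and $r=(1+o(1))\br$. There is a function $y(t)=o(1)$ for which \eqref{core} holds with $E=CF$ and $g=N/\bN^y$ satisfies
\begin{equation}\label{gbound}
g\ge c,\qquad |g-1|+|g_z|\le CF(t)e^{-kz}.
\end{equation}
Moreover, $N_z\ge c\bN'$ for $z\ge-L/2$.
\end{lemma}

\begin{proof}
Write $S=\Sigma+S_1$, where $S_1=\int_0^tG_S(t-s)*\rho_1(s)\,ds$. Then $(r,\Sigma)$ solves \eqref{red} with $Q=\partial_zS_1$. By Lemma \ref{l-wake} and \eqref{slow}, $\|S_1\|_{W^{1,\infty}}\le CF(t)$. Since $\int_0^\infty F\,dt=o(1)$ and $|F'|/F=o(1)$, Lemmas \ref{l-core} and \ref{l-tails} apply with $E=CF$. The inequality $\lambda_1>\nu_-$ implies $K_S*\varrho\le C\bS$. Hence $|S_1|+|Q|\le o(1)\bS$ by Lemmas \ref{l-kernel}(a) and \ref{l-wake}. This proves the claims about $r$, $\rho$, $S$, and $y$.

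Since $\gamma\rho\le C\varrho$, the function $\frac12N_-\exp(-CK_N*\varrho)$ is a stationary subsolution of the equation for $N$. Hence $g\ge c$. In \eqref{geq} we have $\|e^{kz}Ug\|_{L^2}\le CF$, by \eqref{core} and Lemma \ref{l-wake}. Initially, $\|e^{kz}(g-1)\|_{W^{1,\infty}}\le C\varepsilon$. Lemma \ref{l-g} and \eqref{slow} give \eqref{gbound}.

On $[-L/2,0]$ we have $Fe^{-kz}\le o(1)\br$ and $c\br\le\bN'\le C\br$. Thus $N_z=g(\bN^y)_z+\bN^yg_z\ge c\bN'$ on this interval.

By \eqref{gbound}, $|N-\bN|\le o(1)(1+e^{-kz})$. Since $k\le\lambda-\lambda_1$, it follows that $|\rho N-\br\bN|\le o(1)\varrho$. Formula \eqref{Nbar} shows that $\bN'\le CK_N*\varrho$ on $\R$ and that $K_N*\varrho\le C\bN'$ for $z\ge0$. Duhamel's formula and Lemma \ref{l-kernel}(a) therefore give
$$
|N-\bN|\le C\varepsilon+o(1)K_N*\varrho,\qquad |N_z-\bN'|\le o(1)K_N*\varrho .
$$
This proves the last claim in \eqref{small}, and it gives $N_z\ge\frac12\bN'$ for $z\ge0$.
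\end{proof}

Near $z=-L$, both $\br$ and the bound for $\rho_1$ are of order $F$. Smallness of the data cannot decide the sign of $N_z$ there. We use instead the positive operator
$$
\cR\varphi(z)=\int_0^\infty e^{-u\zeta}\varphi(z-\zeta d)\,d\zeta,\qquad (u+d\,\partial_z)\cR\varphi=\varphi .
$$
Note that $u+\lambda d=\sigma+D_N\lambda>0$.

\begin{lemma}\label{l-identity}
Let $n=N_z/(\gamma N)$. For $-L\le z\le-L/2$,
\begin{equation}\label{key}
n=\cR\rho-W_f+o(1)\br,\qquad W_f(t)=\int_0^t\partial_zG_N(\tau)*\cR f(t-\tau)\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal H=\partial_t-D_N\partial_z^2-\sigma\partial_z$. In the sense of distributions,
$$
\mathcal Hn=(\gamma D_Nn^2-\rho)_z,\qquad
\mathcal H\rho=-(u+d\,\partial_z)\rho_z+\big(f+\chi_S(1-s_S)\rho\big)_z .
$$
The term $\rho_z$ cancels in the combination $w=\cR\rho-n$:
\begin{equation}\label{weq}
\mathcal Hw=\partial_z\Big(\cR f+\chi_S\cR[(1-s_S)\rho]-\gamma D_Nn^2\Big).
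\end{equation}
Let $\bar w=\cR\br-\bar n$. As $z\to-\infty$, both $\cR\br/\br$ and $\bar n/\br$ tend to $1/(\sigma+D_N\lambda)$, by dominated convergence and \eqref{Nbar}. Thus $\bar w^y=o(1)\br$ for $z\le-L/2$. Since $F\le\br$ on $[-L,-L/2]$, it suffices to show that $W=w-\bar w^y$ equals $W_f+o(1)F$ there.

Put $q=n-\bar n^y=g_z/(\gamma g)$, so that $|q|\le CFe^{-kz}$. Subtracting from \eqref{weq} the same identity for the pulse gives
$$
\mathcal HW=\partial_z\big(\cR f+J-\gamma D_Nq^2\big),
$$
where
$$
J=\chi_S\cR\Big[(1-s_S)(\rho-\br^y)-\big(s_S+\sign(\cdot-y)\big)\br^y\Big]-2\gamma D_N\bar n^yq+y'\bar w^y .
$$
The function $W$ is bounded, so Duhamel's formula applies. We estimate its terms at a point $z\in[-L,-L/2]$, where $L=L(t)$.

We have $|W(0)|\le C\varepsilon e^{-kz}$. For $j=1,2$, the functions $G_N(\tau)*e^{-jkz}$ and $\tau^{1/2}|\partial_zG_N(\tau)|*e^{-jkz}$ are bounded by $Ce^{-c\tau}e^{-jkz}$. By \eqref{slow} and $\varepsilon\le F(0)^2$, the datum and the term $q^2$ contribute at most $CF^2e^{2kL}=o(1)F$.

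The factor $1-s_S$ vanishes for $z<-1$, and $\cR$ is bounded on $L^2_k$. By Lemmas \ref{l-wake} and \ref{l-front}, we can thus write $J=J_1+J_2$, where $\|J_1\|_{L^2_k}+\|J_2\|_{L^1}\le CF$ and $J_2$ is supported in $[-2,2]$. (The part $J_2$ is needed only if $d=0$.) The times $\tau\le1$ therefore contribute $O(Fe^{-kL/2})$. Since $\|e^{k|\cdot|/2}J\|_{L^1}\le CF$, the remaining times contribute at most
$$
CF(t)\int_1^\infty e^{\lambda\tau/L}\,\tau^{-1}\Big(e^{-k|z+\sigma\tau|/4}+e^{-c(z+\sigma\tau)^2/\tau}\Big)d\tau .
$$
The part of this integral with $L/4\le\sigma\tau\le2L$ is $O(L^{-1/2})$. Elsewhere $|z+\sigma\tau|\ge c(L+\tau)$, so the rest is $O(e^{-cL})$. Hence $J$ contributes $o(1)F$.
\end{proof}

\begin{lemma}\label{l-edge}
For large $L_0$, we have $n\ge c\br$ on $[-L,-L/2]$.
\end{lemma}

\begin{proof}
If $z\ge-L(t)$ and $\zeta\le-L(t-\tau)$, then \eqref{slow} gives
\begin{equation}\label{upstream}
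Z:=z-\zeta+\sigma\tau\ge\sigma\tau/2 .
\end{equation}
If $d\le0$, the nonnegative function $\cR f(t-\tau)$ is supported in $\zeta\le-L(t-\tau)$. Since $\Gamma_z(D_N\tau,Z)\le0$ for $Z\ge0$, we conclude that
\begin{equation}\label{goodsign}
W_f\le0\quad\text{for }z\ge-L,\quad\text{if }d\le0 .
\end{equation}

{\em The case $D_N<D$.} We have $r\ge\frac34\br$ and $|\rho_1|\le CF$. Hence $\rho\ge\frac12\br$ on $[-L+R_1,0]$ for a fixed $R_1$. As $d<0$, the operator $\cR$ averages over points to the right of $z$. Using $\rho\ge0$, we get
$$
\cR\rho(z)\ge c\inf_{[z+R_1,z+R_1+1]}\rho\ge c\br(z).
$$
The claim follows from \eqref{key} and \eqref{goodsign}.

{\em The case $D_N\ge D$.} Now $\chi_N/a_-\le1/30$. We first sharpen Lemma \ref{l-wake}. Rewrite \eqref{m1} as
$$
(\partial_t-D\partial_z^2+a_-\partial_z)m_1=f+\chi_S(1-s_S)\rho_1 .
$$
The fundamental solution is $G(\tau,z)=e^{\lambda z/2-a_-^2\tau/(4D)}\Gamma(D\tau,z)$, and
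$$
\int_0^\infty\|e^{-\lambda z/2}G_z(\tau)\|_{L^1}\,d\tau
\le\int_0^\infty\Big(\frac1{\sqrt{\pi D\tau}}+\frac\lambda2\Big)e^{-a_-^2\tau/(4D)}d\tau=\frac4{a_-}.
$$
Let $\Omega=Fe^{\lambda(z+L)/2}$, and let $M$ be the supremum of $|\rho_1|/\Omega$ over $[0,T]\times\R$. It is finite by \eqref{crude}. We have $f\le2\chi_N(1+o(1)+M)\Omega$, and Lemma \ref{l-wake} gives $(1-s_S)|\rho_1|\le o(1)\Omega$. Duhamel's formula and \eqref{slow} yield $M\le(\frac4{15}+o(1))(1+M)$. Hence $M\le\frac4{11}+o(1)\le\frac38$. Consequently,
\begin{equation}\label{lowR}
\|f\|_{L^1}\le\frac{2\chi_N}{\lambda}\big(1+2M+o(1)\big)F\le\frac{4\chi_NF}{\lambda},
\qquad
\cR\rho\ge\frac{\frac14-o(1)}{u+\lambda d}\,\br\quad\text{on }[-L,0].
\end{equation}
For the second bound we used $\cR\Omega=\Omega/(u+\lambda d/2)\le2\br/(u+\lambda d)$ on this interval. If $d=0$, the claim follows from \eqref{key} and \eqref{goodsign}.

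Let $d>0$, and write $\Gamma=\Gamma(D_N\tau,\cdot)$. For $Z,\zeta\ge0$ we have
$$
\Gamma(Z-\zeta d)\ge\Gamma(Z)\Big(1-\frac{\zeta^2d^2}{4D_N\tau}\Big).
$$
With $\tau_0=d^2/(2u^2D_N)$, this gives
$$
\partial_Z\cR\Gamma=\frac{\Gamma-u\cR\Gamma}{d}\le\frac{\Gamma(Z)}{d}\min\Big\{1,\frac{\tau_0}{\tau}\Big\},\qquad Z\ge0 .
$$
By \eqref{upstream}, $e^{\lambda\tau/L}\Gamma(Z)\le(4\pi D_N\tau)^{-1/2}$ for large $L_0$. Since $f\ge0$, we obtain from \eqref{slow} and \eqref{lowR} that
$$
W_f\le\frac{4\chi_NF}{\lambda d}\int_0^\infty\frac{\min\{1,\tau_0/\tau\}}{\sqrt{4\pi D_N\tau}}\,d\tau
=\sqrt{\frac2\pi}\,\frac{4\chi_NF}{\lambda uD_N}.
$$
Finally, $u+\lambda d=\sigma+D_N\lambda\le uD_N/D$. Hence
$$
(u+\lambda d)W_f\le4\sqrt{2/\pi}\,(\chi_N/a_-)F\le\tfrac18\br\quad\text{on }[-L,0].
$$
Together with \eqref{key} and \eqref{lowR}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
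Fix a large $L_0$. Let $T\ge0$ be the largest time such that \eqref{bootS} and \eqref{bootN} hold a.e.\ for $t<T$. The assumptions on the data and Lemma \ref{l-kernel}(b) give $T>0$. Suppose that $T<\infty$.

By \eqref{small} and \eqref{Ssign}, we have $-\sign(z)S_z\ge c\bS$ for $|z|\ge\frac12$ at time $T$. By Lemmas \ref{l-front} and \ref{l-edge}, $N_z(T)\ge c\bN'$ for $z\ge-L(T)$. Since $N_z(T)$ is continuous, a bound of this form holds on a slightly larger half-line. Moreover, $|N_z(T)|\le C_T\bN'$ on $\R$, by Duhamel's formula and \eqref{crude}. Lemma \ref{l-kernel}(b), with the weights $\bS$ and $\bN'$, extends both sign conditions beyond $T$. Hence $T=\infty$.

If $L_0$ is large enough in terms of $\eta$, then \eqref{small} gives \eqref{t2-stab}. Since $|y'|\le CF$, the function $y$ has a limit $y_\infty=o(1)$, and $|y(t)-y_\infty|\le CLF$. By \eqref{core} and Lemma \ref{l-wake}, $\|\rho-\br^{y_\infty}\|_{L^1\cap L^2}\le CLF$. Duhamel's formula gives the same bound for $S-\bS^{y_\infty}$ in $W^{1,\infty}$, and \eqref{gbound} gives $|N-\bN^{y_\infty}|\le C_RLF$ for $z\ge-R$. Since $LF\le Ce^{-\lambda\sqrt t/2}$, this proves \eqref{t2-decay}.
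\end{proof}

\section{Conclusion}\label{s-concl}

The pulses of \eqref{model} are asymptotically stable for all positive parameters as long as the nutrient is increasing, and condition \eqref{onesided} ensures that it is. Under the hypotheses of Theorem \ref{thm2}, they are also stable when the nutrient gradient reverses in their wake. Three questions remain.

The first is stability under general perturbations outside the range of Theorem \ref{thm2}. If $\chi_S-\chi_N<\sigma$, as for the choice $\chi_S=\chi_N$ in the simulations of \cite{Sar}, a cell that meets a reversed gradient falls behind. One then expects the pulse to lose mass, so the conclusion itself may have to change.

The second is the rate. Our proof gives $e^{-c\sqrt t}$ because a disturbance takes a time of order $L$ to travel from the wake to the pulse and back. We do not know whether this rate is optimal.

The third is stability of the kinetic waves of \cite{Calvez}, where the parabolic smoothing used here for the density is absent.

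\begin{thebibliography}{99}

\bibitem{Adler} J. Adler, Chemotaxis in bacteria, Science {\bf 153} (1966), 708--716.

\bibitem{Calvez} V. Calvez, Chemotactic waves of bacteria at the mesoscale, J. Eur. Math. Soc. {\bf 22} (2020), 593--668.

\bibitem{CH} V. Calvez and F. Hoffmann, Nonlinear stability of chemotactic clustering with discontinuous advection, Ann. Fac. Sci. Toulouse Math. (6) {\bf 32} (2023), 287--318.

\bibitem{DHM} P.N. Davis, P. van Heijster, and R. Marangell, Absolute instabilities of travelling wave solutions in a Keller--Segel model, arXiv:1608.05480.

\bibitem{Emako} C. Emako, C. Gayrard, A. Buguin, L. Neves de Almeida, and N. Vauchelet, Traveling pulses for a two-species chemotaxis model, PLoS Comput. Biol. {\bf 12} (2016), e1004843.

\bibitem{GLS} G. Gripenberg, S.-O. Londen, and O. Staffans, {\em Volterra Integral and Functional Equations}, Cambridge University Press, 1990.

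\bibitem{Henry} D. Henry, {\em Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. {\bf 840}, Springer, 1981.

\bibitem{KS} E.F. Keller and L.A. Segel, Traveling bands of chemotactic bacteria: a theoretical analysis, J. Theor. Biol. {\bf 30} (1971), 235--248.

\bibitem{LPP} U. Le, D.E. Pelinovsky, and P. Poullet, Asymptotic stability of viscous shocks in the modular Burgers equation, Nonlinearity {\bf 34} (2021), 5979--6016.

\bibitem{Meyries} M. Meyries, Local well-posedness and instability of travelling waves in a chemotaxis model, arXiv:1202.3880.

\bibitem{Sar} J. Saragosti, V. Calvez, N. Bournaveas, A. Buguin, P. Silberzan, and B. Perthame, Mathematical description of bacterial traveling pulses, PLoS Comput. Biol. {\bf 6} (2010), e1000890; arXiv:0912.1792.

\bibitem{Sattinger} D.H. Sattinger, On the stability of waves of nonlinear parabolic systems, Adv. Math. {\bf 22} (1976), 312--355.

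\end{thebibliography}

\end{document}
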